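# A sharp density version of Rado's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which sets of integers contain a positive Banach density of solutions to every Rado system. They are the sets that meet every nil-Bohr neighbourhood of 0 in a set of positive upper Banach density. They are also exactly the sets that still solve every Rado system after any set of Banach density zero is deleted. The class strictly contains the D-sets, and its members need not contain an infinite IP set. The theorem holds in $\mathbb Z^k$ and extends to polynomial Deuber configurations.

## 1. Introduction

Write $[r]=\{1,\dots,r\}$. Call $S\subseteq\mathbb Z^d$ *null* if its upper Banach density
$$d^*(S)=\lim_{N\to\infty}\max_x |S\cap(x+[N]^d)|/N^d$$
is zero. A *Rado system* is a finite system $Mx=0$ with integer coefficients that is partition regular over $\mathbb N$. A *D-set* is a member of an idempotent ultrafilter that has no null members.

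Throughout, a *polynomial map* $\mathbb Z^d\to\mathbb Z^k$ has integer-valued polynomials as coordinates and **vanishes at 0**.

### Previous results

Furstenberg and Weiss showed that central sets solve all Rado systems (see [F]). Beiglböck, Bergelson, Downarowicz and Fish [BBDF] looked for a density counterpart and proved that D-sets solve all Rado systems. Their theorem has two principal extensions.

* Rado systems are solvable in *C-sets*, the sets that satisfy the conclusion of the Central Sets Theorem (see [BBDF, Li]). Some C-sets are null [H].
* Bergelson, Johnson and Moreira [BJM] proved that D-sets in $\mathbb Z^k$ contain a configuration of every polynomial shape.

A *polynomial shape* consists of an endomorphism $c$ of $\mathbb Z^k$ whose image has finite index, together with nonempty finite sets $F_j$ of polynomial maps $(\mathbb Z^k)^j\to\mathbb Z^k$ for $1\le j\le m$. The configuration generated by $s=(s_0,\dots,s_m)$ is
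$$D(s)=\{c(s_0)\}\cup\{c(s_j)+f(s_0,\dots,s_{j-1}):1\le j\le m,\ f\in F_j\}.$$

Results on the size of the solution set of a linear system are due to Frankl, Graham and Rödl [FGR] for colourings, and to Hindman and Strauss [HS] for several notions of largeness.

Central sets, D-sets and C-sets all contain an *infinite IP set*, that is, all finite sums of an infinite sequence. The known proofs rely on this, and they give only sufficient conditions. We give a necessary and sufficient one.

### The main theorem

A *nil-Bohr set* in $\mathbb Z^d$ (often called a Nil-Bohr$_0$ set) is a set $\{n:g(n)x\in U\}$. Here $G/\Lambda$ is a compact nilmanifold, $g:\mathbb Z^d\to G$ is a homomorphism, and $U$ is an open neighbourhood of the point $x\in G/\Lambda$.

The letters $\alpha,\beta$ always denote nonempty finite index sets, and $x_\alpha=\sum_{j\in\alpha}x_j$. For $S\subseteq\mathbb Z^d$ put
$$E_r(S)=\{x\in(\mathbb Z^d)^r: x_\alpha\in S\text{ for all }\alpha\subseteq[r]\}.$$
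Call $S$ *abundant* if $E_r(S)$ is non-null for every $r$.

**Theorem A.** *For $A\subseteq\mathbb Z^k$ the following are equivalent.*

* **(a)** *$A\cap B$ is non-null for every nil-Bohr set $B$.*
* **(b)** *$A$ is abundant.*
* **(c)** *For every Rado system in $q$ variables, the solutions in $A^q$ form a non-null subset of the lattice of all solutions in $(\mathbb Z^k)^q$.*
* **(d)** *For every polynomial shape, $\{s:D(s)\subseteq A\}$ is non-null.*
* **(e)** *For every null set $Z$, every Rado system is solvable in $A\setminus Z$.*
* **(f)** *For every null set $Z$ and every $r$, the set $E_r(A\setminus Z)$ is nonempty.*

This improves the earlier results as follows.

1. **It contains the D-set theorems on Rado systems [BBDF] and on polynomial shapes [BJM].** Deleting a null set from a D-set leaves a D-set, so D-sets satisfy (f). So do the IP rich sets of McCutcheon and Zhou [MZ], a strictly larger class.
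2. **No infinite IP set is needed.** Proposition 9 gives abundant subsets of $\mathbb N$ no translate of which contains an infinite IP set. These lie outside the scope of the C-set theorem as well.
3. **The conclusion is stronger than existence.** The configurations have positive density, also for polynomial shapes. For example, if $A\subseteq\mathbb Z$ satisfies (a), then $x,\ y,\ z,\ y+x^2,\ z+xy$ all lie in $A$ for a non-null set of triples $(x,y,z)$.
4. **The class is the largest possible.** Suppose a class of sets solves all Rado systems and, like the class of D-sets, is stable under deleting null sets. By (e), all its members satisfy (a).

Null C-sets cannot satisfy (c), so Theorem A does not contain the C-set theorem.

In (a), "non-null" cannot be weakened to "nonempty". The set of finite sums of distinct powers of 4 meets every nil-Bohr set, by (N2) below. It has no solution of the Rado system $y-x=z-y=w$, as one sees from base-4 digits.

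The proof also gives a recurrence theorem.

**Theorem B.** *Let $T$ be a measure-preserving $\mathbb Z^k$-action on a probability space $(X,\mu)$, let $\mu(C)>0$, and let $\mathcal P$ be a finite set of polynomial maps $\mathbb Z^d\to\mathbb Z^k$. There are $\kappa>0$, a nil-Bohr set $B$ and a null set $Z$ such that*
$$\mu\Big(\bigcap_{P\in\mathcal P}T^{-P(n)}C\Big)>\kappa\qquad(n\in B\setminus Z).$$

In the terminology of [BZ], the return times in the multidimensional polynomial Szemerédi theorem are therefore almost IP$_0^*$. They are IP$^*$ by [BM2]. Bergelson and Zelada [BZ] prove the almost IP$_0^*$ property, with an optimal threshold, for linearly independent polynomials. Andreevski and Hernández [AH] recently decomposed polynomial correlation sequences into generalized nilsequences and null sequences. That may offer another route to Theorem B, but we do not use it.

**Method.** If $S$ is abundant, then so is $E_r(S)$. This property takes the place of an idempotent ultrafilter. In Section 3 it lets us run the Furstenberg–Katznelson induction along abundant sets, and Section 4 deduces the configurations. Section 5 shows that nil-Bohr sets are the only obstruction to abundance.

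## 2. Abundant sets

Recall that $d^*(S)$ is the maximum of $\mathfrak m(S)$ over translation-invariant means $\mathfrak m$. Finite unions of null sets are null, and so is the zero set of a nonzero polynomial.

A bounded sequence $a$ on $\mathbb Z^d$ is *null* if $\{|a|>\varepsilon\}$ is null for all $\varepsilon>0$. Equivalently, the averages of $|a|$ tend to 0 along every Følner sequence.

We use three standard facts.

**(D1)** The preimage of a null set under a surjective homomorphism of lattices is null. Indeed, such a homomorphism pushes invariant means forward to invariant means. Consequently, it maps non-null sets to non-null sets.

**(D2)** Let $E\subseteq\mathbb Z^a\times\mathbb Z^b$, let $\mathfrak m$ be an invariant mean on $\mathbb Z^b$, and let $\kappa>0$. If the fibres satisfy $\mathfrak m(E_u)\ge\kappa$ for a non-null set of $u$, then $E$ is non-null. To see this, evaluate $E$ by an iterated mean.

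**(D3)** (Correspondence principle; cf. [F, Ch. 3].) Let $\mathbb Z^d$ act by homeomorphisms on a zero-dimensional compact metric space that is the orbit closure of a point $\omega^*$. For each invariant mean $\mathfrak m$, the formula
$$\mu(U)=\mathfrak m\{x:T^x\omega^*\in U\}\qquad(U\text{ clopen})$$
defines an invariant probability measure. Every ergodic invariant probability measure arises in this way.

Supersets of abundant sets are clearly abundant.

**Lemma 1.** *Let $S\subseteq\mathbb Z^d$ be abundant. Then the following sets are abundant:*

1. *$S\setminus Z$, for every null $Z$;*
2. *$E_r(S)$, for every $r$;*
3. *$c^{-1}(S)$, for every endomorphism $c$ of $\mathbb Z^d$ whose image has finite index.*

*Proof.* (1) By (D1), each set $\{x:x_\alpha\in Z\}$ is null.

(2) After regrouping coordinates, $E_\ell(E_r(S))\supseteq E_{\ell r}(S)$.

(3) Let $H=c(\mathbb Z^d)$ have index $q$. Given $(x_{ij})_{i\le r,\,j\le q}\in E_{rq}(S)$, the pigeonhole principle gives sets $\beta_i\subseteq[q]$ with $\sum_{j\in\beta_i}x_{ij}\in H$. One choice of $(\beta_1,\dots,\beta_r)$ works on a non-null subset of $E_{rq}(S)$. The map $(x_{ij})\mapsto(\sum_{j\in\beta_i}x_{ij})_{i\le r}$ is a surjective homomorphism, so $E_r(S)\cap H^r$ is non-null by (D1).

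Restricting an invariant mean to $H^r$ and normalizing shows that this set is also non-null in the lattice $H^r$. Since $c:\mathbb Z^d\to H$ is an isomorphism, $E_r(c^{-1}S)$ is non-null. ∎

By part (1), if $S$ is abundant and $S'$ is not, then $S\setminus S'$ is non-null.

## 3. Polynomial recurrence along abundant sets

**Theorem 2.** *Under the hypotheses of Theorem B, there is $\kappa>0$ such that*
$$\Big\{n\in\mathbb Z^d:\ \mu\Big(\bigcap_{P\in\mathcal P}T^{-P(n)}C\Big)\le\kappa\Big\}$$
*is not abundant.*

The proof follows the scheme of [FK, BL1, BM1]. The new ingredient is the use of Lemma 1(2).

### 3.1. Quoted results

Put $\Gamma=\mathbb Z^k$. Passing to the factor generated by $C$, we may assume that $X$ is a Lebesgue space. Functions are real-valued, and $T^\gamma f=f\circ T^\gamma$.

For a factor $(Y,\nu)$, disintegrate $\mu=\int\mu_y\,d\nu(y)$ and let $\|\cdot\|_y$ be the norm of $L^2(\mu_y)$. Then $\|T^\gamma f\|_y=\|f\|_{T^\gamma y}$ almost everywhere.

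An element $\gamma$ is *weakly mixing relative to $Y$* if every $T^\gamma\times T^\gamma$-invariant function in $L^2(X\times_YX)$ is $Y$-measurable. In that case $\gamma$ is also weakly mixing relative to $Y$ on the system $X\times_YX$ [F, Ch. 6].

The extension $X\to Y$ is *primitive* if $\Gamma=\Gamma_c\oplus\Gamma_w$, where:

* every nonzero element of $\Gamma_w$ is weakly mixing relative to $Y$;
* there is a dense set of *almost periodic* $f\in L^2(X)$. This means that for every $\varepsilon>0$ there are $g_1,\dots,g_J\in L^2(X)$ such that, for each $\rho\in\Gamma_c$, we have $\min_i\|T^\rho f-g_i\|_y<\varepsilon$ for almost every $y$.

**Structure theorem** ([FK]; [F, Ch. 6]). *The system $X$ is the last term of a transfinite increasing chain of factors that starts with the trivial factor. Each successor step is primitive, and each limit term is generated by its predecessors.*

**IP polynomial van der Waerden theorem** ([BL2, Cor. 8.8], in the form given in [BJM, §2.3]). *Let $H,G$ be countable abelian groups. Let $F$ be a finite set of maps $H\to G$ that vanish at 0 and are polynomial, meaning that all differences of some fixed order vanish. Let $(y_j)$ be an injective sequence in $H$. For every finite colouring of $G$ there are $a\in G$ and $\alpha\subset\mathbb N$ such that $\{a+f(y_\alpha):f\in F\}$ is monochromatic.*

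### 3.2. Two lemmas

**Lemma 3.** *Given $\mathcal P$ and $J$, there are $r$ and a finite set $\mathcal Q$ of polynomial maps $(\mathbb Z^d)^r\to\Gamma$ with the following property. For every $J$-colouring of $\Gamma$ and every $u\in(\mathbb Z^d)^r$, there are $Q\in\mathcal Q$ and $\alpha\subseteq[r]$ such that $\{Q(u)+P(u_\alpha):P\in\mathcal P\}$ is monochromatic.*

*Proof.* Take variables $u_1,u_2,\dots$, each ranging over $\mathbb Z^d$. Let $H$ be the group of their finite integer combinations. Let $G$ be the group of $\Gamma$-valued polynomial maps in finitely many of these variables. Apply the preceding theorem to the maps $h\mapsto P\circ h$, with $y_j=u_j$.

Every $J$-colouring of $G$ then has a witness $(Q,\alpha)$. Having a given witness is an open condition on the compact space $[J]^G$, so finitely many witnesses suffice. Choose $r$ so that they involve only $u_1,\dots,u_r$, and let $\mathcal Q$ consist of the maps $Q$ that occur.

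Given a colouring $\chi$ of $\Gamma$ and $u\in(\mathbb Z^d)^r$, apply this to the colouring $Q\mapsto\chi(Q(u,0,0,\dots))$ of $G$. ∎

The next lemma is a multiparameter relative form of Bergelson's PET theorem [B]. We include the standard proof.

**Lemma 4.** *Suppose every nonzero element of $\Gamma_w$ is weakly mixing relative to $Y$. Let $\mathcal W$ be a finite set of polynomial maps $\mathbb Z^d\to\Gamma_w$, and let $f\in L^\infty(X)$. Then the sequence*
$$e(n)=\Big\|\,\mathbb E\Big(\prod_{W\in\mathcal W}T^{W(n)}f\,\Big|\,Y\Big)-\prod_{W\in\mathcal W}T^{W(n)}\mathbb E(f|Y)\Big\|_1$$
*is null.*

*Proof.* We may assume $\Gamma_w\ne0$. Fix a Følner sequence $(\Phi_N)$. We first show that, for distinct nonzero polynomial maps $W_1,\dots,W_\ell$ into $\Gamma_w$ and bounded $f_j$,
$$\operatorname*{Avg}_{n\in\Phi_N}\Big(\prod_jT^{W_j(n)}f_j-\prod_jT^{W_j(n)}\mathbb E(f_j|Y)\Big)\to0\quad\text{in }L^2.\tag{1}$$

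The *leading part* of a map is its homogeneous component of top degree. The *weight* of a family records, for each degree, the number of distinct leading parts of that degree. Weights are well ordered by comparing the highest degree at which they differ. We induct on the weight; the empty family is trivial.

By telescoping and scaling, we may assume that all $|f_j|\le1$ and that $\mathbb E(f_i|Y)=0$ for some $i$. Put
$$v_n=\prod_jT^{W_j(n)}f_j,\qquad b(h)=\limsup_N\Big|\operatorname*{Avg}_{n\in\Phi_N}\langle v_{n+h},v_n\rangle\Big|.$$
The van der Corput inequality bounds $\limsup_N\|\operatorname{Avg}_{n\in\Phi_N}v_n\|_2^2$ by $\operatorname{Avg}_{h,h'\in[L]^d}b(h-h')$ for every $L$. So it suffices to show that $b$ is null.

Let $W_j^h(n)=W_j(n+h)-W_j(h)$. This map has the same leading part as $W_j$, and it equals $W_j$ when $W_j$ is linear. For $h$ outside a null set, the maps
$$W_j\ \ (\text{all }j),\qquad W_j^h\ \ (W_j\text{ nonlinear})\tag{2}$$
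are pairwise distinct. Indeed, each coincidence is a polynomial condition on $h$. A coincidence between different indices fails at $h=0$, and $W_j^h=W_j$ for all $h$ would force $W_j$ to be linear.

Fix such an $h$, and relabel so that $W_1$ has least degree. Subtract $W_1$ from the maps in (2) and discard the zero map. The resulting family $\mathcal V$ has smaller weight: the count in degree $\deg W_1$ drops by one, and the counts in higher degrees are unchanged. By invariance of $\mu$,
$$\langle v_{n+h},v_n\rangle=\int g_0\prod_{V\in\mathcal V}T^{V(n)}g_V\,d\mu .$$
The functions $g_0,g_V$ do not depend on $n$. They are $f_j\cdot T^{W_j(h)}f_j$ for linear $W_j$, and the two separate functions $f_j$ and $T^{W_j(h)}f_j$ for nonlinear $W_j$.

By the induction hypothesis, $b(h)\le\|\mathbb E(g|Y)\|_2$ for each of these functions $g$. If $W_i$ is nonlinear, this gives $b(h)=0$. If $W_i$ is linear, it gives
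$$b(h)^2\le\int_{X\times_YX}(f_i\otimes f_i)\cdot T^{W_i(h)}(f_i\otimes f_i).$$
The right side is nonnegative. Its averages in $h$ tend to 0 along every Følner sequence, by the mean ergodic theorem, relative weak mixing, and $\mathbb E(f_i\otimes f_i|Y)=0$. Thus $b$ is null, which proves (1).

To prove the lemma, telescope again. It suffices to show that
$$\Big\|\mathbb E\Big(\prod_WT^{W(n)}f_W\Big|Y\Big)\Big\|_2^2=\int_{X\times_YX}\prod_WT^{W(n)}(f_W\otimes f_W)$$
averages to 0 when some $\mathbb E(f_W|Y)=0$. Adding one polynomial map to all the $W$ does not change the integral, so we may assume they are all nonzero. Now apply (1) to $X\times_YX$. ∎

### 3.3. Proof of Theorem 2

Call a $\Gamma$-system *good* if Theorem 2 holds in it for all $d$, $\mathcal P$ and $C$. The trivial system is good. We show that goodness passes along the chain in the structure theorem. Write
$$a(n)=\mu\Big(\bigcap_{P\in\mathcal P}T^{-P(n)}C\Big).$$

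**Limit steps.** Suppose $X$ is generated by an increasing chain of good factors. For some factor $Y$ in the chain, the set
$$C'=\{y:\mu_y(C)>1-1/(2|\mathcal P|)\}$$
has positive measure. A union bound in each fibre gives $a(n)\ge\frac12\nu(\bigcap_PT^{-P(n)}C')$. Hence $X$ is good.

**Primitive steps.** Let $X\to Y$ be primitive, with $Y$ good. Enlarging $\mathcal P$, we may assume $\mathcal P=\mathcal R+\mathcal W$. Here $\mathcal R$ and $\mathcal W$ are finite sets of polynomial maps into $\Gamma_c$ and $\Gamma_w$ respectively, and $0\in\mathcal R$.

Put $f=1_C$ and $\ell=|\mathcal W|$. Choose $\eta>0$ with $\nu\{y:\mu_y(C)>\eta\}>0$, and put $\varepsilon=\eta^\ell/(8|\mathcal P|)$. Choose an almost periodic $f'$ so close to $f$ that
$$C'=\{y:\mu_y(C)>\eta,\ \|f-f'\|_y<\varepsilon\}$$
has positive measure. Let $g_1,\dots,g_J$ witness the almost periodicity of $f'$ for this $\varepsilon$. Take $r$ and $\mathcal Q$ from Lemma 3.

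For $n\in\mathbb Z^d$, let $G_n$ be the set of $y$ such that, for all $R\in\mathcal R$ and $W\in\mathcal W$,
$$T^{W(n)}y\in C',\qquad \|T^{R(n)+W(n)}f-T^{W(n)}f\|_y<4\varepsilon.$$
For $u\in(\mathbb Z^d)^r$, put
$$C'_u=\bigcap_{Q\in\mathcal Q}\ \bigcap_{\alpha\subseteq[r]}\ \bigcap_{P\in\mathcal P}T^{-Q(u)-P(u_\alpha)}C'.$$
We claim that
$$\nu(C'_u)\le|\mathcal Q|\sum_{\alpha\subseteq[r]}\nu(G_{u_\alpha}).\tag{3}$$

For almost every $y\in C'_u$, we can colour each $\rho+w\in\Gamma_c\oplus\Gamma_w$ by the least $i$ with $\|T^\rho f'-g_i\|_{T^wy}<\varepsilon$. Lemma 3 gives $Q$ and $\alpha$ for this colouring. Write $n=u_\alpha$, $Q(u)=\rho+w$ and $y'=T^{Q(u)}y$.

The elements $Q(u)+R(n)+W(n)$ and $Q(u)+W(n)$ have the same colour. Therefore
$$\|T^{R(n)+W(n)}f'-T^{W(n)}f'\|_{y'}=\|T^{\rho+R(n)}f'-T^\rho f'\|_{T^{w+W(n)}y}<2\varepsilon .$$
Also $T^{P(n)}y'\in C'$ for all $P\in\mathcal P$, so $\|T^{P(n)}(f-f')\|_{y'}<\varepsilon$. Hence $y'\in G_n$. Up to measure zero, $C'_u$ is thus covered by the sets $T^{-Q(u)}G_{u_\alpha}$, which proves (3).

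Since $Y$ is good, there is $\kappa_0>0$ such that $\{u:\nu(C'_u)\le\kappa_0\}$ is not abundant. Put
$$\kappa_1=\frac{\kappa_0}{2^r|\mathcal Q|},\qquad S=\{n:\nu(G_n)\le\kappa_1\}.$$
By (3), $E_r(S)\subseteq\{u:\nu(C'_u)\le\kappa_0\}$. By Lemma 1(2), $S$ is not abundant.

Since $f$ is an indicator function, for $y\in G_n$ we have
$$\int\prod_{P\in\mathcal P}T^{P(n)}f\,d\mu_y\ge\int\prod_{W\in\mathcal W}T^{W(n)}f\,d\mu_y-4\varepsilon|\mathcal P|.$$
On $G_n$ we also have $\prod_WT^{W(n)}\mathbb E(f|Y)\ge\eta^\ell$. Integrating over $G_n$ gives
$$a(n)\ge\tfrac12\eta^\ell\nu(G_n)-e(n),$$
where $e$ is the null sequence of Lemma 4.

With $\kappa=\eta^\ell\kappa_1/4$, it follows that $\{a\le\kappa\}\subseteq S\cup\{e>\kappa\}$. By Lemma 1(1), this set is not abundant. Hence $X$ is good. ∎

## 4. Configurations in abundant sets

**Lemma 5.** *Let $S\subseteq\mathbb Z^d$ and $A\subseteq\mathbb Z^k$ be abundant, and let $F$ be a finite set of polynomial maps $\mathbb Z^d\to\mathbb Z^k$. Then*
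$$S'=\{(u,z):u\in S,\ z+f(u)\in A\text{ for all }f\in F\}$$
*is abundant.*

*Proof.* Fix $r$, put $E=E_r(A)$, and choose an invariant mean $\mathfrak m$ with $\mathfrak m(E)>0$. For $f\in F$ and $\alpha\subseteq[r]$, define a polynomial map $P_{f,\alpha}:(\mathbb Z^d)^r\to(\mathbb Z^k)^r$ as follows: $P_{f,\alpha}(u)$ has entry $f(u_\alpha)$ in position $\min\alpha$ and 0 elsewhere. Put
$$E(u)=\bigcap_{f,\alpha}\big(E-P_{f,\alpha}(u)\big).$$

Apply (D3) to the shift orbit closure of $1_E$, and then apply Theorem 2. This gives $\kappa>0$ such that $\{u:\mathfrak m(E(u))\le\kappa\}$ is not abundant. Since $E_r(S)$ is abundant, $\mathfrak m(E(u))>\kappa$ for a non-null set of $u\in E_r(S)$.

Let $u\in E_r(S)$ and $z\in E(u)$. Summing the entries of $z+P_{f,\alpha}(u)\in E_r(A)$ over $\alpha$ gives $z_\alpha+f(u_\alpha)\in A$. Thus $((u_j,z_j))_{j\le r}\in E_r(S')$. By (D2), $E_r(S')$ is non-null. ∎

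**Proposition 6.** *If $A\subseteq\mathbb Z^k$ is abundant, then $\{s:D(s)\subseteq A\}$ is abundant for every polynomial shape.*

*Proof.* Induct on $m$. For $m=0$ the set is $c^{-1}(A)$, and Lemma 1(3) applies.

For the inductive step, let $S$ be the set of $(s_0,\dots,s_{m-1})$ whose configuration for the shorter shape lies in $A$. Apply Lemma 5 with $F=F_m$. The required set is the preimage of $S'$ under $(u,s_m)\mapsto(u,c(s_m))$, so it is abundant by Lemma 1(3). ∎

## 5. Nil-Bohr sets are the only obstruction

### 5.1. Quoted results

A $\mathbb Z^d$-*nilsystem* is a compact nilmanifold $G/\Lambda$ on which $\mathbb Z^d$ acts through a homomorphism $g:\mathbb Z^d\to G$. A *basic nilsequence* is a sequence $\varphi(n)=F(g(n)x)$ with $F$ continuous. For every $\delta>0$, the set $\{n:|\varphi(n)-\varphi(0)|<\delta\}$ is then a nil-Bohr set.

**(N1)** [L1] Every orbit in a nilsystem is equidistributed in its closure, which is a subnilmanifold with its Haar measure. In particular, nil-Bohr sets are non-null, and every ergodic invariant measure is the Haar measure $\mu_Y$ of a subnilmanifold $Y$.

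**(N2)** [BL3, Thm. 0.5] For every nil-Bohr set $B\subseteq\mathbb Z^d$ there is $r$ with $E_r(\mathbb Z^d\setminus B)=\emptyset$.

**(N3)** (Host–Kra [HK1]; for $\mathbb Z^d$, Griesmer [G, Ch. 4], see also [CS].) In an ergodic $\mathbb Z^d$-system define, for bounded real $f$,
$$\|f\|_{U^1}=\Big|\int f\Big|,\qquad \|f\|_{U^{j+1}}^{2^{j+1}}=\lim_{L\to\infty}\operatorname*{Avg}_{h\in[L]^d}\|f\cdot T^hf\|_{U^j}^{2^j}.$$
For each $r$ there is a factor $\mathcal Z_r$, an inverse limit of nilsystems, such that $\|f-\mathbb E(f|\mathcal Z_r)\|_{U^{r+1}}=0$ for all bounded $f$.

**(N4)** [L2, Thm. 3.3] If $Y$ is a subnilmanifold of a nilsystem and $F$ is continuous, then $n\mapsto\int F(g(n)y)\,d\mu_Y(y)$ is the sum of a basic nilsequence and a null sequence.

Nil-Bohr sets are closed under finite intersections and under preimages by homomorphisms. So $E_r(B)$ is a nil-Bohr set whenever $B$ is. By (N1), **every nil-Bohr set is abundant.**

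### 5.2. A decomposition

Let $K=\{0,1\}^{\mathbb Z^d}$, with the shift $(\sigma^t\xi)(v)=\xi(v+t)$. Let $\Omega=\prod_{\alpha\subseteq[r]}K$. The group $(\mathbb Z^d)^r$ acts on $\Omega$ by $(T^x\omega)_\alpha=\sigma^{x_\alpha}\omega_\alpha$, where $\omega_\alpha\in K$ denotes the coordinate indexed by $\alpha$.

**Lemma 7.** *Let $\mu$ be an ergodic invariant probability measure on $\Omega$, and put*
$$\psi(t)=\int\prod_{\alpha\subseteq[r]}\omega_\alpha(0)\,\omega_\alpha(t)\,d\mu(\omega)\qquad(t\in\mathbb Z^d).$$
*For every $\delta>0$ there is a basic nilsequence $\varphi$ such that $|\psi-\varphi|<\delta$ outside a null set.*

*Proof.* Each marginal $(K,\mu_\alpha,\sigma)$ is an ergodic $\mathbb Z^d$-system. In it, let $f_\alpha:K\to[0,1]$ be the conditional expectation of $\xi\mapsto\xi(0)$ on $\mathcal Z_r$. Put
$$\psi_1(t)=\int\prod_\alpha\omega_\alpha(0)\,f_\alpha(\sigma^t\omega_\alpha)\,d\mu .$$

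**Step 1: $\psi-\psi_1$ is null.** By telescoping, $\psi-\psi_1$ is a finite sum of sequences
$$\theta(t)=\int\prod_\alpha\omega_\alpha(0)\,g_\alpha(\sigma^t\omega_\alpha)\,d\mu,$$
where all $|g_\alpha|\le1$ and $\|g_\beta\|_{U^{r+1}}=0$ for some $\beta$. Suppose, for a contradiction, that the averages of $|\theta|$ along a Følner sequence $(\Phi_N)$ tend to a positive limit.

To each pair $(t,\omega)$ attach a point $\zeta$ of $\prod_{\alpha\subseteq\{0,\dots,r\}}[-1,1]^{\mathbb Z^d}$ by setting, for $\alpha\subseteq[r]$,
$$\zeta_{\{0\}}(v)=\operatorname{sgn}\theta(t+v),\qquad\zeta_\alpha(v)=\omega_\alpha(v),\qquad\zeta_{\alpha\cup\{0\}}(v)=g_\alpha(\sigma^{t+v}\omega_\alpha).$$
Let $(x_0,\dots,x_r)\in(\mathbb Z^d)^{r+1}$ act on this space by shifting coordinate $\alpha$ by $x_\alpha$. This corresponds to replacing $(t,\omega)$ by $(t+x_0,T^{(x_1,\dots,x_r)}\omega)$.

Take $t$ uniform in $\Phi_N$ and, independently, $\omega$ with law $\mu$. Let $\lambda$ be a weak limit point of the resulting laws of $\zeta$. Then $\lambda$ is invariant, and
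$$\int\prod_{\alpha\subseteq\{0,\dots,r\}}\zeta_\alpha(0)\,d\lambda=\lim_N\operatorname*{Avg}_{t\in\Phi_N}|\theta(t)|>0.\tag{4}$$
Put $\beta'=\beta\cup\{0\}$. The marginal of $\lambda$ at $\beta'$ is the law of $(g_\beta(\sigma^v\xi))_v$ under $\mu_\beta$. This marginal is therefore ergodic, and in it the function $\zeta_{\beta'}(0)$ has $U^{r+1}$ seminorm zero.

Define commuting $\mathbb Z^d$-actions $V_0,\dots,V_r$ as follows, with all unspecified entries of $x$ equal to 0.

* For $j\in\beta'$, let $V_j^h$ be the action of $x$ with $x_j=h$.
* For $j\notin\beta'$, let $V_j^h$ be the action of $x$ with $x_0=h$ and $x_j=-h$.

Each $V_j^h$ shifts coordinate $\beta'$ by $h$. Every other coordinate $\alpha$ is fixed by some $V_j$: take $j\in\beta'\setminus\alpha$ if this set is nonempty, and $j\in\alpha\setminus\beta'$ otherwise. So the integrand in (4) can be written as $\zeta_{\beta'}(0)G_0\cdots G_r$, where $G_j$ is $V_j$-invariant and $|G_j|\le1$.

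The usual Cauchy–Schwarz argument now applies. For any such functions $G_i$, and any bounded function $F$ of coordinate $\beta'$ alone, we claim that
$$\Big|\int FG_0\cdots G_j\,d\lambda\Big|\le\|F\|_{U^{j+1}}\qquad(0\le j\le r).\tag{5}$$
For $j=0$ this follows from the mean ergodic theorem and ergodicity of the marginal. For $j\ge1$, project $FG_0\cdots G_{j-1}$ onto the $V_j$-invariant functions. The square of the left side of (5) is at most the squared norm of this projection, namely
$$\lim_L\operatorname*{Avg}_{h\in[L]^d}\int(F\cdot V_j^hF)\prod_{i<j}(G_i\cdot V_j^hG_i)\,d\lambda .$$
By induction and Hölder's inequality, this is at most
$$\limsup_L\operatorname*{Avg}_{h\in[L]^d}\|F\cdot\sigma^hF\|_{U^j}\le\|F\|_{U^{j+1}}^2.$$
This proves (5). Taking $j=r$ and $F=\zeta_{\beta'}(0)$ contradicts (4).

**Step 2: approximating $\psi_1$ uniformly in $t$.** By (N3), there are factor maps $\pi_\alpha$ from $(K,\mu_\alpha)$ to nilsystems $X_\alpha$, and continuous functions $H_\alpha:X_\alpha\to[0,1]$, such that
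$$\sum_\alpha\|f_\alpha-H_\alpha\circ\pi_\alpha\|_{L^1(\mu_\alpha)}<\delta/4.$$
Write $a_\alpha(t)$ for the translation by which $t$ acts on $X_\alpha$.

Put $X=\prod_\alpha X_\alpha$ and $\pi(\omega)=(\pi_\alpha\omega_\alpha)_\alpha$. The measure $\pi_*\mu$ is ergodic for the translations $(a_\alpha(x_\alpha))_\alpha$, where $x\in(\mathbb Z^d)^r$. By (N1), it equals $\mu_Y$ for some subnilmanifold $Y\subseteq X$.

Choose a continuous $H$ on $X$ that is within $\delta/4$ in $L^1(\mu_Y)$ of the conditional expectation of $\prod_\alpha\omega_\alpha(0)$ given $\pi$. Since the marginals $\mu_\alpha$ are shift-invariant, for **every** $t$ the number $\psi_1(t)$ is within $\delta/2$ of
$$\psi_2(t)=\int H(y)\prod_\alpha H_\alpha(a_\alpha(t)y_\alpha)\,d\mu_Y(y).$$

Apply (N4) to the diagonal copy of $Y$ in $X\times X$, with $g(t)=(1,(a_\alpha(t))_\alpha)$. It shows that $\psi_2$ is a basic nilsequence $\varphi$ plus a null sequence. Together with Step 1, this proves the lemma. ∎

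### 5.3. The criterion

**Proposition 8.** *If $S\subseteq\mathbb Z^d$ has non-null intersection with every nil-Bohr set, then $S$ is abundant.*

*Proof.* The set $E_1(S)=S$ is non-null. Suppose that $E_r(S)$ is non-null.

Let $\omega^*\in\Omega$ have all its coordinates equal to $1_S$, and put
$$C=\{\omega:\omega_\alpha(0)=1\text{ for all }\alpha\}.$$
Then $T^x\omega^*\in C$ exactly when $x\in E_r(S)$. By (D3) and the ergodic decomposition, the orbit closure of $\omega^*$ carries an ergodic measure $\mu$ with $\mu(C)>0$. By (D3) again, $\mu$ comes from an invariant mean $\mathfrak m$. The sequence in Lemma 7 is then
$$\psi(t)=\mathfrak m\{x:\ x_\alpha\in S\text{ and }t+x_\alpha\in S\text{ for all }\alpha\subseteq[r]\}.\tag{6}$$

Let $P_j(t)\in(\mathbb Z^d)^r$ have entry $t$ in position $j$ and 0 elsewhere. If $T^{P_j(t)}\omega\in C$ and $j\in\alpha$, then $\omega_\alpha(t)=1$. Hence
$$\psi(t)\ge\mu\Big(C\cap\bigcap_{j\le r}T^{-P_j(t)}C\Big).$$
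By Theorem 2, there is $\kappa>0$ such that $\{\psi\le\kappa\}$ is not abundant.

Apply Lemma 7 with $\delta=\kappa/8$, obtaining $\varphi$ and an exceptional null set $Z$. Let $B$ be the nil-Bohr set $\{t:|\varphi(t)-\varphi(0)|<\delta\}$. Any two values of $\psi$ on $B\setminus Z$ differ by less than $4\delta=\kappa/2$. The set $B\setminus Z$ is abundant, so it contains a point where $\psi>\kappa$. Therefore $\psi>\kappa/2$ on all of $B\setminus Z$.

By hypothesis, $S\cap(B\setminus Z)$ is non-null. For $t$ in this set, (6) shows that the fibre of $E_{r+1}(S)$ over $t$ has $\mathfrak m$-measure greater than $\kappa/2$. By (D2), $E_{r+1}(S)$ is non-null. ∎

## 6. Proofs of the main theorems

**Proof of Theorem B.** The set in Theorem 2 is not abundant. By Proposition 8, its intersection $Z$ with some nil-Bohr set $B$ is null. ∎

**Proof of Theorem A.** Proposition 8 gives (a)⇒(b), and Proposition 6 gives (b)⇒(d).

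*(d)⇒(c).* Let $Mx=0$ be a Rado system in $q$ variables. Rado's columns condition [R] gives a partition $[q]=I_1\cup\dots\cup I_\ell$ and vectors $v_1,\dots,v_\ell\in\mathbb Q^q$ in the kernel of $M$, such that $v_j$ equals 1 on $I_j$ and 0 on $I_{j+1}\cup\dots\cup I_\ell$.

Let $c\in\mathbb N$ clear all denominators, and let $w_1,\dots,w_p$ be a basis of the lattice $\ker M\cap\mathbb Z^q$. For $t_i,s_j\in\mathbb Z^k$ define
$$L(t_1,\dots,t_p,s_\ell,\dots,s_1)=\sum_iw_i\otimes t_i+\sum_jcv_j\otimes s_j\ \in(\mathbb Z^k)^q.$$
This is a homomorphism onto the full solution lattice.

A coordinate of $L$ indexed by an element of $I_j$ equals $cs_j$ plus an integer combination of the variables listed before $s_j$. So there is a polynomial shape, with generators in the listed order, whose configuration contains all coordinates of $L$. By (d), $L^{-1}(A^q)$ is non-null. Now (D1) gives (c).

*(c)⇒(b) and (e)⇒(f).* The equations $y_\alpha=\sum_{j\in\alpha}y_{\{j\}}$, for $\alpha\subseteq[r]$, form a Rado system by the Folkman–Rado–Sanders theorem. Its solution lattice is $(\mathbb Z^k)^r$, and its set of solutions in any set $S$ is $E_r(S)$. Both implications follow.

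*(b)⇒(e).* By Lemma 1(1), $A\setminus Z$ is abundant. Apply (b)⇒(d)⇒(c) to it.

*(f)⇒(a).* Suppose that $Z=A\cap B$ is null for some nil-Bohr set $B$. Then $A\setminus Z$ is disjoint from $B$. By (N2), $E_r(A\setminus Z)$ is empty for some $r$, contradicting (f). ∎

Finally, we show that the class is strictly larger than the class of D-sets. The construction adapts the example of Straus discussed in [BBDF].

**Proposition 9.** *For every $\varepsilon>0$ there is an abundant set $A\subseteq\mathbb N$ of lower density at least $1-\varepsilon$ such that no translate of $A$ contains an infinite IP set of positive integers. In particular, no translate of $A$ contains a C-set or a D-set of $\mathbb N$.*

*Proof.* Fix an integer $b\ge\max(2,4/\varepsilon)$. For $t\ge1$ put
$$q_t=b\,2^{t^2},\qquad R_t=\{jq_t\pm t:j\ge1\},\qquad A=\mathbb N\setminus\bigcup_{t\ge1}R_t.$$
Since $q_t>2t$, we have $|R_t\cap[N]|\le4N/q_t$ for every $N$. So $A$ has lower density at least $1-4/b$.

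Fix $r$, and choose $h$ with $2^r\cdot4r\cdot4^{-h}\le1/2$. Multiples of $q_h$ avoid $R_t$ for all $t\le h$. Also $q_h\sum_{t>h}1/q_t\le4^{-h}$. Thus at most $4rN4^{-h}$ elements of $q_h\cdot[rN]$ lie outside $A$.

Choose $x_1,\dots,x_r$ independently and uniformly from $q_h\cdot[N]$. Each $x_\alpha$ takes any given value with probability at most $1/N$. By a union bound, $x\in E_r(A)$ with probability at least $1/2$. Hence $d^*(E_r(A))\ge q_h^{-r}/2$, and $A$ is abundant.

Every infinite IP set in $\mathbb N$ contains a positive multiple of each positive integer. For $t\ne0$, the set $A-t$ contains no positive multiple of $q_{|t|}$, so it contains no such IP set. If $A$ itself contained the finite sums of $x_1,x_2,\dots$, then $A-x_1$ would contain those of $x_2,x_3,\dots$, which we have just excluded. ∎
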